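\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf On the failure of rigidity for infinite inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct a triangulation of the plane, with prescribed inversive distances, that is realized by uncountably many non-similar packings of disjoint disks filling the Euclidean plane. This disproves the infinite version of the Bowers--Stephenson rigidity conjecture in its unrestricted form. The same weighted triangulation packs the hyperbolic plane and every star-shaped plane domain, each in uncountably many ways. Then we prove that every orientation preserving homeomorphism sending rays to rays, for example a linear stretch, is a limit of inversive distance circle packing maps with mesh tending to zero. We further show that one triangulation of bounded degree, with bounded inversive distances, can pack both the plane and a strip. The first two results also hold for Luo's vertex scaling.
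\end{abstract}

\section{Introduction}\label{section introduction}

Circle packings are a discrete model of conformal geometry, and the model depends on their rigidity. Thurston \cite{T} proved that circle packing metrics with prescribed non-obtuse intersection angles on a closed surface are determined by their curvature. Bowers and Stephenson \cite{BS} replaced the intersection angle by the inversive distance, which allows adjacent circles to be disjoint, and conjectured that rigidity survives. For nonnegative inversive distances in Euclidean and hyperbolic background geometry, Guo \cite{Guo} confirmed this locally and Luo \cite{L2} globally. Ge and Xu \cite{GX} extended the result to their $\alpha$-curvatures and studied the associated Ricci flows, and Xu \cite{X} allowed some negative inversive distances. On the sphere the conjecture fails, by an example of Ma and Schlenker \cite{MS}, although rigidity holds under convexity assumptions \cite{BBP, BBL}.

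The connection with conformal mapping passes through infinite packings. For tangent circles there are three basic theorems.
\begin{description}
\item[Rigidity.] A packing that fills the plane is determined by its triangulation up to similarity. This is due to Rodin and Sullivan \cite{RS} in the hexagonal case and to Schramm \cite{Sch} in general.
\item[Type.] A triangulation that packs the plane cannot pack a proper subdomain of the plane \cite{Sch, HS1}.
\item[Convergence.] Suitably normalized maps between isomorphic packings converge to conformal maps as the mesh tends to zero \cite{RS}, whatever the triangulations are \cite{HS2}.
\end{description}
He \cite{He} extended the first two theorems to inversive distances in $[0,1]$.

For larger inversive distances, rigidity in the plane is the infinite version of the Bowers--Stephenson conjecture, see \cite{LXZ}. Luo, Xu and Zhang \cite{LXZ} proved it for weighted Delaunay packings of the hexagonal triangulation with translation invariant weights. For the closely related vertex scaling \cite{L1}, infinite rigidity was proved in increasing generality by Wu, Gu and Sun \cite{WGS}, Luo, Sun and Wu \cite{LSW}, Dai and Wu \cite{DW}, and recently Luo, Luo and Rao \cite{LLR}. All these results assume acute angles or a Delaunay condition. The finite theorems of Guo and Luo need no such assumption, so one might expect it to be only a convenience of the proofs. We show that without it all three theorems are false.

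Let $\X$ be the Euclidean plane $\E^2$ or the hyperbolic plane $\Hy^2$. Two disks with radii $r_i,r_j$ have inversive distance $I_{ij}$ if the distance $l_{ij}$ between their centers satisfies
\[
l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j
\quad\text{or}\quad
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j,
\]
respectively. Let $\T$ be an oriented simplicial triangulation of the plane or of a closed disk, with a weight $I\geq 0$ on its edges. A \emph{packing} of $(\T,I)$ in $\X$ is a family $P=\{D_v\}$ of closed disks, indexed by the vertices, with two properties. Adjacent disks have the prescribed inversive distance. The geodesic triangles spanned by the centers are nondegenerate and positively oriented, and they define an embedding $\psi_P:|\T|\to\X$. The image of $\psi_P$ is the \emph{carrier} of $P$. We call $P$ \emph{separated} if all its disks, adjacent or not, are pairwise disjoint. Our main result is the following.

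\begin{theorem}\label{main universal}
There is a weighted triangulation $(\T,I)$ of the plane, with $I>1$, that has the following properties.
\begin{description}
\item[(1)] Every star-shaped domain in $\E^2$, including $\E^2$ itself, is the carrier of $2^{\aleph_0}$ separated packings of $(\T,I)$, no two of which are similar.
\item[(2)] $\Hy^2$ is the carrier of $2^{\aleph_0}$ separated packings of $(\T,I)$, no two of which are isometric.
\end{description}
\end{theorem}

The radii of a packing with carrier $\X$ form a complete inversive distance circle packing metric with zero curvature, and hence with zero $\alpha$-curvature for every $\alpha$. So the rigidity theorems of \cite{L2, GX} do not extend to complete metrics on infinite triangulations, in either background geometry.

Two packings $P,P'$ of the same weighted triangulation define the \emph{packing map} $\psi_{P'}\circ\psi_P^{-1}$. Let $\Omega,\Omega'$ be domains, each in $\E^2$ or $\Hy^2$, that are star-shaped about a base point $0$. We call an orientation preserving homeomorphism $F:\Omega\to\Omega'$ \emph{ray preserving} if $F(0)=0$ and $F$ sends rays from $0$ into rays from $0$. Examples are $x+iy\mapsto x+2iy$, the map $z/(1+|z|)$ from the plane to the unit disk, and the radial extension of any orientation preserving homeomorphism of the circle.

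\begin{theorem}\label{main approximation}
Given a ray preserving homeomorphism $F:\Omega\to\Omega'$, there are weighted triangulations $(\T_n,I_n)$ with $I_n>1$ and separated packings $P_n,P_n'$ of $(\T_n,I_n)$ such that
\begin{description}
\item[(1)] the carriers of $P_n$ and $P_n'$ are $\Omega$ and $\Omega'$;
\item[(2)] in both packings, the largest diameter of a triangle meeting a given compact set tends to zero;
\item[(3)] the packing maps converge to $F$ uniformly on compact sets.
\end{description}
\end{theorem}

Our construction for these two theorems gives no bound on the vertex degrees or on the inversive distances. The type theorem fails even when both are bounded.

\begin{theorem}\label{main bounded}
There is a triangulation $\T$ of the plane with bounded degree, and a bounded weight $I>1$, such that $(\T,I)$ has two Euclidean packings $P,P'$ with the following properties.
\begin{description}
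\item[(1)] The carrier of $P$ is $\E^2$, and all radii of $P$ lie in $[\frac15,\frac13]$.
\item[(2)] The carrier of $P'$ is a strip of finite width, $P'$ is separated, and its angles are bounded away from zero.
\end{description}
\end{theorem}

We do not know whether two packings that both fill $\E^2$ must be similar when $I$ is bounded. Our triangulations are not hexagonal, so the results do not concern the hexagonal refinement scheme of \cite{BS}.

The packings are built outward, one layer at a time, and the triangulation and weights are chosen along the way. The exterior of a disk is a hyperbolic plane. The neighbors of the disk form a polygon in that plane, and the inversive distances fix only their radii and the side lengths of the polygon. A fine zigzag makes a path as long as we wish while hardly moving it. Consequently one packing can advance any distance in one layer while finitely many others nearly stand still, and we let the packings take turns. Hyperbolic links of this kind were used by Bowers, Bowers and Pratt \cite{BBP} to prove rigidity. Gaining length by zigzags goes back to the Schwarz lantern and to the isometric embeddings of Nash, Kuiper, Burago and Zalgaller \cite{BZ}. The proofs below use none of the results cited above.

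In Section \ref{section link}, we introduce the link metric. In Section \ref{section layers}, we extend finitely many packings simultaneously and obtain Proposition \ref{advance}. In Section \ref{section nonrigidity}, we deduce Theorems \ref{main universal} and \ref{main approximation} from it. Section \ref{section bounded} contains the proof of Theorem \ref{main bounded}, and Section \ref{section scaling} treats vertex scaling.

\section{The link metric of a disk}\label{section link}

We identify $\E^2$ with $\C$ and $\Hy^2$ with the Poincar\'e disk. Every disk of $\X$ is then a round disk in $\C$. The inversive distance is M\"obius invariant, and it may be computed in either geometry. The words center, segment, polygon and triangle refer to the geometry of $\X$ unless we say Euclidean.

The \emph{affine chart} is the identity for $\E^2$ and the Klein model for $\Hy^2$. It makes segments straight and does not change arguments. Dilations about $0$ are taken in this chart, and $\psi_P$ is taken to be affine on each face in this chart.

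For a closed disk $D$ with Euclidean center $c$ and Euclidean radius $\rho$, set
\[
q_D(w)=\frac{|w-c|^2-\rho^2}{2\rho}.
\]
Then $|dw|/q_D(w)$ is the complete hyperbolic metric of $D^*=\widehat{\C}\setminus D$. We call it the \emph{link metric} of $D$ and denote its distance function by $d_D$. The closed balls of $D^*$ are the closed round disks disjoint from $D$.

\begin{lemma}\label{link lemma}
The link metric has the following properties.
\begin{description}
\item[(1)] $2\sinh\frac12 d_D(w,\tilde w)=|w-\tilde w|/\sqrt{q_D(w)q_D(\tilde w)}$.
\item[(2)] A ball of radius $s$ in $D^*$ has inversive distance $\coth s$ from $D$. The inversive distance of two balls in $D^*$ depends only on their radii and on the distance between their centers in $D^*$.
\item[(3)] Let $D_1,D_2$ be disjoint disks and let $a$ be a point outside both. The triple $(D_1,D_2,a)$ is determined up to M\"obius transformations by the inversive distance of $D_1,D_2$ and the ratio $q_{D_1}(a)/q_{D_2}(a)$.
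\item[(4)] Suppose that $|w-c|\geq2\rho$ and that $\beta=s\,q_D(w)/|w-c|$ is small. The ball of radius $s$ about $w$ has Euclidean radius $(1+O(\beta))\,s\,q_D(w)$. Its Euclidean center is $c+\lambda(w-c)$, where $\lambda=1+O(\beta^2)$ is real. The implied constants are absolute.
\end{description}
\end{lemma}

\begin{proof}
A M\"obius transformation takes $D^*$ to the unit disk, where (1) and (2) are standard formulas.

The ratio in (3) is a ratio of two hyperbolic densities, so it is M\"obius invariant. Normalize the complement of $D_1\cup D_2$ to be $\{1<|w|<R\}$, where $R$ is determined by the inversive distance. The ratio becomes $R(|a|^2-1)/(R^2-|a|^2)$, which is strictly increasing in $|a|$. So it determines $a$ up to a rotation.

The ball in (4) is symmetric about the line through $c$ and $w$. Since $|\nabla\log q_D|=O(1/|w-c|)$ near $w$, its boundary meets this line at Euclidean distances $(1+O(\beta))\,s\,q_D(w)$ on the two sides of $w$. This gives both estimates.
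\end{proof}

We also need a standard criterion for embeddings.

\begin{lemma}\label{embedding lemma}
Let $\psi$ be a continuous map from a triangulated closed disk to the plane. If $\psi$ is affine, nondegenerate and orientation preserving on every face, and injective on the boundary, then it is an embedding.
\end{lemma}

\begin{proof}
For a point off the images of the edges, the number of preimages is the winding number of the boundary curve, so it is at most one. The map is open at interior points. Suppose that two distinct points have the same image. One of them is interior, and the other lies in a nondegenerate face. Then an open set of points has at least two preimages, which is a contradiction.
\end{proof}

\section{Simultaneous extension of packings}\label{section layers}

In this section $\Lambda$ is a finite set. Each $t\in\Lambda$ has its own background geometry $\X^t$. We drop the superscript $t$ when one index is under discussion.

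A \emph{radial curve} is a curve $\{R(\theta)e^{i\theta}\}\subset\X$, where $R$ is positive, continuous and $2\pi$-periodic. We write $\Gamma<\Gamma'$ if $\Gamma$ lies strictly inside $\Gamma'$. A \emph{radial polygon} is a closed polygon, going once around $0$, whose vertices have strictly increasing arguments with increments less than $\pi/2$. Its \emph{gap} is the largest increment. A radial polygon is a radial curve.

\subsection{Links with common side lengths}

\begin{lemma}\label{fan lemma}
Given $\omega>0$ and, for each $t\in\Lambda$, a disk $D$ with center $z$, a path $a\,b\,\tilde a$ of two segments disjoint from $D$, and an open neighborhood $N$ of this path. Suppose that $z$ lies on the segment from $0$ to $b$, and that
\[
\arg a<\arg b<\arg\tilde a<\arg a+\pi.
\]
Then there are an integer $n\geq2$ and numbers $\ell_1,\dots,\ell_n$, independent of $t$, and for each $t$ a polygonal path $w_0w_1\cdots w_{2n}$ in $N\setminus D$ from $a$ to $\tilde a$, such that
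\begin{description}
\item[(1)] the arguments of the $w_j$ increase strictly from $\arg a$ to $\arg\tilde a$ with increments less than $\omega$, and every triangle $z\,w_jw_{j+1}$ is positively oriented;
\item[(2)] for $1\leq i\leq n$,
\[
d_D(w_{2i-2},w_{2i-1})=d_D(w_{2i-1},w_{2i})=\ell_i,\qquad 0<d_D(w_{2i-2},w_{2i})<2\ell_i.
\]
\end{description}
\end{lemma}

\begin{proof}
Call a segment $pp'$ \emph{good} if the triangles $0\,p\,p'$ and $z\,p\,p'$ are both nondegenerate and positively oriented. The segments $ab$ and $b\tilde a$ are good.

We first show that the path can be lengthened at will. Work in the affine chart, rotated so that $b$ lies on the positive imaginary axis. Then $z=i\zeta$ with $0\leq\zeta<\im b$, and $\re a>0$. Choose a closed Euclidean disk $B\subset N\setminus D$ about $b$ so small that
\[
\im p-c<2(\im p'-c)\qquad\text{for all }p,p'\in B\text{ and }c\in\{0,\zeta\}.
\]
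Then every segment $pp'$ in $B$ with $\re p=2\re p'>0$ is good. Take $p_0\neq b$ on the segment $ab$, in the interior of $B$, and set $p_j=b+2^{-j}(p_0-b)$. Choose $h_0>0$ such that $p_j+ih_0\in B$ for all $j$. For an integer $M\geq1$ and $h\in[0,h_0]$, replace the segment $p_0p_{2M}$ by the zigzag with vertices
\[
p_0,\quad p_1+ih,\quad p_2,\quad p_3+ih,\quad\dots,\quad p_{2M}.
\]
All segments of the new path are good. Its length in $D^*$ is continuous in $h$. For $h=0$ this is the original length, and for $h=h_0$ it tends to infinity with $M$. Hence every length larger than the original one is attained.

Since $\Lambda$ is finite, we obtain paths $\gamma^t$ of one common length $L$, each measured in its own link metric. Parametrize them by arc length. Given $\sigma>0$, choose a partition $0=\tau_0<\dots<\tau_n=L$ of mesh less than $\sigma$ that contains the parameters of all corners of all the paths. Set
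\[
w_{2i}=\gamma(\tau_i),\qquad \ell_i=\tfrac12(1+\sigma)(\tau_i-\tau_{i-1}).
\]
Then $0<d_D(w_{2i-2},w_{2i})<2\ell_i$. Let $w_{2i-1}$ be either point at distance $\ell_i$ from both $w_{2i-2}$ and $w_{2i}$. This gives (2).

As $\sigma\to0$, the ratio $d_D(w_{2i-2},w_{2i})/2\ell_i$ tends to $1$ uniformly. So the base angles of these small isosceles triangles tend to zero. The segments $w_{2i-2}w_{2i-1}$ and $w_{2i-1}w_{2i}$ are therefore uniformly close, in position and direction, to the segment of $\gamma$ that contains $w_{2i-2}$ and $w_{2i}$. Being good is an open condition on position and direction, and the paths $\gamma^t$ have finitely many segments. Thus, for small $\sigma$, all new segments are good, lie in $N\setminus D$, and subtend angles less than $\omega$ at $0$. This gives (1).
\end{proof}

\subsection{Adding a layer}

A packing of a triangulated closed disk is called \emph{radial} if it is separated, its carrier $\Pi$ is bounded by a radial polygon, and the disks of the interior vertices lie in the interior of $\Pi$. We denote the boundary vertices by $v_1,\dots,v_m$ in positive cyclic order, their disks by $D_k$, and the centers by $z_k$. We set $\theta_k=\arg z_k$ and $q_k=q_{D_k}$.

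The disks of a new layer will be very small. We leave their size undetermined until the following layer has been planned.

\begin{definition}
A \emph{shrinking family} on a triangulated closed disk $\T$ consists of weights $I(\eta)$ and radial packings $P^t(\eta)$ of $(\T,I(\eta))$, for $t\in\Lambda$ and all small $\eta>0$, with the following properties for each $t$.
\begin{description}
\item[(1)] As $\eta\to0$, the centers $z_k$ converge to the vertices of a radial polygon $\partial\Pi^t$, called the \emph{limit polygon}.
\item[(2)] The Euclidean radius of $D_k$, divided by $\eta$, converges to a number $\rho_k>0$.
\item[(3)] The disks of the interior vertices do not depend on $\eta$ and lie strictly inside $\partial\Pi^t$.
\end{description}
\end{definition}

\begin{definition}
Let $P^t$, $t\in\Lambda$, be radial packings of one weighted triangulation. A \emph{scaffold} for them is a collection of radial polygons $\Sigma^t$, with vertices $b_1,a_1,\dots,b_m,a_m$, such that
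\begin{description}
\item[(S1)] $\arg b_k=\theta_k<\arg a_k<\theta_{k+1}$;
\item[(S2)] the carrier and all disks of $P^t$ lie strictly inside $\Sigma^t$;
\item[(S3)] for each $k$, the ratio $q_k(a_k)/q_{k+1}(a_k)$ is independent of $t$.
\end{description}
\end{definition}

To add a \emph{layer} to $\T$, we attach a triangle $v_k\alpha_kv_{k+1}$ to each boundary edge, where $\alpha_k$ is a new vertex. Then we close up the star of each $v_k$ by a fan of triangles, whose new vertices form a path from $\alpha_{k-1}$ to $\alpha_k$. The result is a triangulated closed disk that contains $\T$ in its interior.

\begin{lemma}\label{layer lemma}
Given radial packings $P^t$ with a scaffold, radial curves $\Gamma_-^t<\Sigma^t<\Gamma_+^t$, and $\omega>0$. One can add a layer so that the $P^t$ extend to a shrinking family whose limit polygons have gap less than $\omega$ and lie between $\Gamma_-^t$ and $\Gamma_+^t$. Moreover, each new face contains an old boundary vertex $v_k$ such that, in every packing, the face lies in the sector
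\begin{equation}\label{sector}
\theta_{k-1}\leq\arg w\leq\theta_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
By (S2) we may enlarge $\Gamma_-^t$ so that it encloses the carrier and all disks of $P^t$. For each $k$, apply Lemma \ref{fan lemma} to the disk $D_k$, the path $a_{k-1}b_ka_k$, and the open region between $\Gamma_-$ and $\Gamma_+$. We obtain points $w_0=a_{k-1},w_1,\dots,w_{2n}=a_k$, with $n$ depending only on $k$. Give the fan at $v_k$ exactly $2n$ triangles.

Assign to $\alpha_k$ the ball $A_k$ of radius $\eta$ about $a_k$ in $D_k^*$. By (S3) and Lemma \ref{link lemma}(3), the triples $(D_k,D_{k+1},A_k)$ for different $t$ are M\"obius equivalent. In particular, the radius of $A_k$ as a ball of $D_{k+1}^*$ is independent of $t$. Its center $a_k(\eta)$ in $D_{k+1}^*$ tends to $a_k$ as $\eta\to0$.

In the fan at $v_k$, replace $w_0$ by $a_{k-1}(\eta)$. By Lemma \ref{fan lemma}(2), the circles of radius $\ell_1$ about $w_0$ and $w_2$ in $D_k^*$ cross transversally at $w_1$. So there is a point $w_1(\eta)$, tending to $w_1$, at distance $\ell_1$ from both $a_{k-1}(\eta)$ and $w_2$. Assign to the remaining vertices of the fan the balls of radius $\eta$ in $D_k^*$ about
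\[
w_1(\eta),\ w_2,\ \dots,\ w_{2n-1}.
\]
In $D_k^*$, the radii of all the balls of the fan and the distances between consecutive centers are now independent of $t$. By Lemma \ref{link lemma}(2), so is the inversive distance on each new edge. We take it as the weight of that edge.

As $\eta\to0$, the new disks shrink to the points $w_j$, and their Euclidean radii are asymptotic to positive multiples of $\eta$. These points are distinct and lie outside the old disks. Hence all disks are pairwise disjoint for small $\eta$, and the new weights exceed $1$.

The points $w_j$ of all the fans form a radial polygon between $\Gamma_-$ and $\Gamma_+$, with gap less than $\omega$. The triangles $z_kw_jw_{j+1}$ are positively oriented by Lemma \ref{fan lemma}(1). The triangle $z_ka_kz_{k+1}$ is positively oriented because the segment from $0$ to $a_k$ crosses the edge $z_kz_{k+1}$. These conditions persist for small $\eta$, so Lemma \ref{embedding lemma} shows that we have packings. They are radial, since the old disks lie inside $\Gamma_-$. Finally, the sector (\ref{sector}) is convex, and it contains the vertices of the fan at $v_k$ and of the triangle $v_k\alpha_kv_{k+1}$.
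\end{proof}

The same construction provides the first layer.

\begin{lemma}\label{seed lemma}
Given $\omega>0$, radial polygons $\Sigma^t$ with vertices $b_1,a_1,\dots,b_m,a_m$, where $m$ is independent of $t$, and radial curves $\Gamma^t>\Sigma^t$. There is a shrinking family on the star of one vertex, whose limit polygons have gap less than $\omega$ and lie inside $\Gamma^t$. Each boundary vertex has an index $k$, independent of $t$, such that its argument lies in $[\arg a_{k-1},\arg a_k]$.
\end{lemma}

\begin{proof}
For each $t$, take a disk $D$ centered at $0$ and strictly inside $\Sigma^t$. Apply Lemma \ref{fan lemma} with $z=0$ to each path $a_{k-1}b_ka_k$. Place a ball of radius $\eta$ in $D^*$ about each point obtained. By symmetry, its center in $\X$ has the same argument as that point. By Lemma \ref{link lemma}(2), the inversive distances are independent of $t$.
\end{proof}

\subsection{Advancing one packing}

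We next show that a scaffold may be chosen freely for one packing. The scaffolds of the other packings can then be kept arbitrarily close to their boundaries.

\begin{lemma}\label{scaffold lemma}
Given a shrinking family, radial curves $\Gamma^t>\partial\Pi^t$, and $t_0\in\Lambda$. Let $\Sigma$ be a radial polygon with $\partial\Pi^{t_0}<\Sigma<\Gamma^{t_0}$ whose vertices satisfy (S1) with respect to $\partial\Pi^{t_0}$. Then for all small $\eta$ the packings $P^t(\eta)$ have a scaffold with $\Sigma^t<\Gamma^t$, and $\Sigma^{t_0}$ tends to $\Sigma$ as $\eta\to0$.
\end{lemma}

\begin{proof}
For $t_0$, keep the vertices $a_k$ of $\Sigma$, and rotate each $b_k$ slightly about $0$ so that (S1) holds for $P^{t_0}(\eta)$.

Write $\bar z_k$ for the limit of $z_k$. For every $t$ we have, as $\eta\to0$,
\begin{equation}\label{limit ratio}
\frac{q_k(w)}{q_{k+1}(w)}\longrightarrow Q_k(w)=\frac{\rho_{k+1}|w-\bar z_k|^2}{\rho_k|w-\bar z_{k+1}|^2},
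\end{equation}
locally uniformly away from $\bar z_k$ and $\bar z_{k+1}$. Let $\lambda_k(\eta)$ be the value of $q_k(a_k)/q_{k+1}(a_k)$ for $t_0$. It tends to a number $\lambda_k\in(0,\infty)$.

Fix $t\neq t_0$. The function $Q_k$ tends to $0$ at $\bar z_k$ and to $\infty$ at $\bar z_{k+1}$. So we can choose $\delta>0$ such that the dilate $(1+\delta)\partial\Pi^t$ lies inside $\Gamma^t$ and
\[
Q_k\big((1+\delta)\bar z_k\big)<\lambda_k<Q_k\big((1+\delta)\bar z_{k+1}\big)\qquad\text{for all }k.
\]
Set $b_k=(1+\delta)z_k$. For small $\eta$, the polygon with these vertices lies inside $\Gamma^t$ and encloses all the disks. By (\ref{limit ratio}) and the intermediate value theorem, the open segment $b_kb_{k+1}$ contains a point $a_k$ with $q_k(a_k)/q_{k+1}(a_k)=\lambda_k(\eta)$. Then (S1), (S2) and (S3) hold for small $\eta$.
\end{proof}

\begin{proposition}\label{advance}
Given a shrinking family, radial curves $\Gamma^t>\partial\Pi^t$, an index $t_0$, a radial curve $\Gamma_0$ with $\partial\Pi^{t_0}<\Gamma_0<\Gamma^{t_0}$, and $\omega>0$. For every sufficiently small $\eta$, the packings $P^t(\eta)$ extend by two layers to a shrinking family whose limit polygons $\partial\widehat\Pi^t$ satisfy
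\[
\partial\widehat\Pi^t<\Gamma^t\quad\text{for all }t,\qquad \Gamma_0<\partial\widehat\Pi^{t_0}.
\]
Both layers satisfy (\ref{sector}), and their outer boundaries have gap less than $\omega$.
\end{proposition}

\begin{proof}
Choose a radial curve $\Gamma$ with $\Gamma_0<\Gamma<\Gamma^{t_0}$. By uniform continuity, there is $\omega'\in(0,\omega)$ such that every radial polygon inscribed in $\Gamma$ with gap less than $\omega'$ lies between $\Gamma_0$ and $\Gamma^{t_0}$.

First apply Lemma \ref{scaffold lemma}, with $\Gamma_0$ in place of $\Gamma^{t_0}$. Take for $\Sigma$ a slight dilate of $\partial\Pi^{t_0}$, with the midpoints of its sides added as vertices. Lemma \ref{layer lemma} gives a shrinking family with gap less than $\omega'$. Its limit polygons lie inside the curves $\Gamma^t$, and the one for $t_0$ lies inside $\Gamma_0$.

Now let $\Sigma$ be the polygon inscribed in $\Gamma$ whose vertices have the arguments of the vertices of this last limit polygon and the arguments halfway between them. Then $\Gamma_0<\Sigma<\Gamma^{t_0}$. Apply Lemma \ref{scaffold lemma} again, and then Lemma \ref{layer lemma} with $\Gamma_-^{t_0}=\Gamma_0$ and $\Gamma_+^t=\Gamma^t$.
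\end{proof}

Whenever we apply Proposition \ref{advance}, we take $\eta$ so small that the finitely many strict inequalities we have recorded for the limit polygons also hold for the boundaries of the $P^t(\eta)$. Once $\eta$ is chosen, the disks and weights of the old triangulation never change again. Since the carriers increase, a curve enclosed at one stage remains enclosed.

\section{Non-rigidity and approximation}\label{section nonrigidity}

Suppose that $\T_1\subset\T_2\subset\cdots$ are obtained by adding layers, and that $P_N$ are radial packings of $\T_N$, each extending the previous one. Then $\bigcup\T_N$ is a triangulation of the plane. The union of the $P_N$ is a separated packing of it, whose carrier is the union of their carriers.

We also note that the radial function of a domain star-shaped about $0$ is lower semicontinuous. It is therefore the limit of a strictly increasing sequence of continuous functions. In other words, the domain is exhausted by the insides of an increasing sequence of radial curves.

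\subsection{A weighted triangulation that packs every star-shaped domain}

\begin{proof}[Proof of Theorem \ref{main universal}]
In each of $\E^2$ and $\Hy^2$, fix a countable set of radial curves that is dense in the uniform topology. A \emph{chain} is a choice of background geometry together with a finite sequence
\[
c=(\Gamma_0<\Gamma_1<\dots<\Gamma_n),
\]
where $\Gamma_0=\{|w|=\frac12\}$ and the other curves belong to the countable set. If $n\geq1$, the \emph{parent} of $c$ is obtained by deleting $\Gamma_n$. The two chains with $n=0$ are the \emph{roots}. Enumerate all chains as $c_1,c_2,\dots$, starting with the roots and listing every parent before its children. Set $\Lambda_N=\{c_1,\dots,c_N\}$.

For each $N\geq2$, we construct a shrinking family on a triangulated disk $\T_N$, indexed by $\Lambda_N$, such that
\begin{equation}\label{chain inequality}
\Gamma_{n-1}<\partial\Pi^c<\Gamma_n\qquad\text{for }c=(\Gamma_0<\dots<\Gamma_n)\in\Lambda_N.
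\end{equation}
The left inequality is omitted for the roots. Lemma \ref{seed lemma} gives the family for $N=2$.

Suppose that the family is given for $N$, and write $c_{N+1}=(\Gamma_0<\dots<\Gamma_n)$. Add to the family a second copy of the member indexed by the parent of $c_{N+1}$, and give it the index $c_{N+1}$. Its limit polygon lies inside $\Gamma_{n-1}$. Apply Proposition \ref{advance} with $t_0=c_{N+1}$ and lower curve $\Gamma_{n-1}$, using the last curve of each chain as its upper curve. This gives the family for $N+1$.

This step also fixes $\eta$ at stage $N$. So it fixes the weights on $\T_N$, and radial packings $P_N^c$ for $c\in\Lambda_N$ whose boundaries satisfy (\ref{chain inequality}). Let $(\T,I)$ be the union of the weighted triangulations $\T_N$.

Now take an infinite chain $\mathbf c=(\Gamma_0<\Gamma_1<\cdots)$. Let $c(N)$ be its longest initial segment that belongs to $\Lambda_N$. Either $c(N+1)=c(N)$, or $c(N+1)=c_{N+1}$ and its parent is $c(N)$. In both cases $P_{N+1}^{c(N+1)}$ extends $P_N^{c(N)}$. The union of these packings is a separated packing $P^{\mathbf c}$ of $(\T,I)$. By (\ref{chain inequality}), its carrier is the union of the insides of the curves $\Gamma_n$.

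Let $\mathbf c$ and $\tilde{\mathbf c}$ be different infinite chains with the same root, and let $N$ be the first index with $c(N)\neq\tilde c(N)$. One of these two chains is $c_N$ and the other is its parent. By (\ref{chain inequality}), the last curve of the parent separates the two images of $\partial\T_N$. Hence $P^{\mathbf c}\neq P^{\tilde{\mathbf c}}$. On the other hand, the two packings agree on $\T_2$. A similarity or isometry taking each disk of one to the corresponding disk of the other would fix the vertices of a nondegenerate triangle, and would be the identity. So the two packings are not similar, respectively not isometric.

Finally, let $\Omega$ be $\Hy^2$ or a star-shaped domain in $\E^2$. In the second case we apply a similarity, so that $\Omega$ is star-shaped about $0$ and contains $\{|w|\leq\frac12\}$. Some infinite chain exhausts $\Omega$. So does each of its $2^{\aleph_0}$ infinite subsequences that start with $\Gamma_0$.
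\end{proof}

\begin{remark}
The triangulation $\T$ has at most countably many automorphisms. So there are still $2^{\aleph_0}$ different packings in Theorem \ref{main universal} if the vertices may be relabeled.
\end{remark}

\subsection{Approximation of ray preserving homeomorphisms}

\begin{proof}[Proof of Theorem \ref{main approximation}]
Interpolating along rays between the curves of an exhaustion gives a ray preserving homeomorphism $G^1:\C\to\Omega$. Set $G^2=F\circ G^1$ and $\Lambda=\{1,2\}$. Each $G^t$ acts on arguments by an orientation preserving homeomorphism $\Theta^t$ of the circle.

Fix $\varepsilon>0$, and let $\Gamma_j^t$ be the radial curve $G^t(\{|w|=j\varepsilon\})$. Choose $\omega>0$ such that both maps $(\Theta^t)^{-1}$ send arcs of length at most $\omega$ to arcs of length less than $\varepsilon$. Choose $m$ with $2\pi/m<\varepsilon$ such that both maps $\Theta^t$ send arcs of length $2\pi/m$ to arcs of length less than $\pi/2$.

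Start with Lemma \ref{seed lemma}, applied to small polygons inside $\Gamma_1^t$ with $\arg a_k=\Theta^t(2\pi k/m)$. Then perform rounds $j=1,2,\dots$. In round $j$, apply Proposition \ref{advance} first with $t_0=1$ and then with $t_0=2$. Use the lower curve $\Gamma_j^{t_0}$, and keep each packing inside $\Gamma_{j+1}^t$ if it has already advanced or is advancing in this round, and inside $\Gamma_j^t$ otherwise. After round $j$, both boundaries satisfy
\[
\Gamma_j^t<\partial\Pi^t<\Gamma_{j+1}^t.
\]
Choose the gaps of all the successive boundaries so that their sum is less than $\omega$. In the limit we obtain separated packings $P^1,P^2$ of one weighted triangulation, with carriers $\Omega$ and $\Omega'$.

Let $f$ be a face added in round $j$. By (\ref{sector}) and induction on the layers, there is a boundary vertex $v$ of the initial star with the following property. In both packings, the argument of every point of $f$ differs from the argument of $v$ by less than $\omega$. Let $k$ be the index of $v$ from Lemma \ref{seed lemma}. Then, for $t=1$ and $t=2$, the set $(G^t)^{-1}(\psi_{P^t}(f))$ lies in the same polar box
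\[
(j-1)\varepsilon\leq|w|\leq(j+1)\varepsilon,\qquad |\arg w-2\pi k/m|\leq2\varepsilon.
\]
For a face of the initial star, both sets lie in $\{|w|\leq\varepsilon\}$.

The boxes that meet a fixed compact set have diameter $O(\varepsilon)$. The maps $G^t$ are uniformly continuous on compact sets, and $F=G^2\circ(G^1)^{-1}$. Letting $\varepsilon\to0$ gives (2) and (3).
\end{proof}

\begin{remark}
Stopping after finitely many rounds gives finite packings whose carriers exhaust $\Omega$ and $\Omega'$ and whose packing maps converge to $F$. So convergence to conformal maps also fails for finite packings.
\end{remark}

\section{Bounded inversive distances}\label{section bounded}

In this section the background geometry is Euclidean. We let one packing advance at every step, which allows uniform estimates. Vertical lines take the place of rays. The integer $m$ is large, and all constants implied by $O(\cdot)$ are absolute.

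A \emph{row} is a sequence of disks $D_k$, $k\in\mathbb Z$, whose centers $z_k$ have real parts increasing strictly from $-\infty$ to $+\infty$. Joining consecutive centers gives the graph of a function.

\begin{definition}
Two rows $\{D_k\}$ and $\{D_k'\}$ form a \emph{regular pair at level $y$} if
\begin{description}
\item[(R1)] $D_k,D_{k+1}$ have the same inversive distance as $D_k',D_{k+1}'$;
\item[(R2)] all radii lie in $[\frac{0.99}{4},\frac{1.01}{4}]$;
\item[(R3)] $\xi_k:=\re(z_{k+1}-z_k)\leq 1/m$;
\item[(R4)] $|\im z_k'-y|\leq0.01$ and $|\re(z_{k+1}'-z_k')-1|\leq0.01$.
\end{description}
\end{definition}

The second row is nearly straight, while the first is folded into nearly vertical edges. Conditions (R1), (R2) and (R4) imply $|z_{k+1}-z_k|\leq2$.

\begin{lemma}\label{bounded step}
If $m$ is large enough, one can add a layer above any regular pair at level $y$, with the same inversive distances in both packings, such that the following hold.
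\begin{description}
\item[(1)] In each packing, the new triangles triangulate the region between the old row and the new row.
\item[(2)] The new rows form a regular pair at level $m(y+1)$, after the second one is multiplied by $m$.
\item[(3)] In the first packing, every center in the fan at $z_k$ is at least $1$ higher than $z_k$.
\item[(4)] Each fan has at most $2m$ triangles, and the new inversive distances are $O(m)$.
\end{description}
\end{lemma}

\begin{proof}
Write $q_k,d_k$ for $q_{D_k},d_{D_k}$, and use primes for the second row. Let $\mathcal L$ be the line $\im w=y+1$.

\emph{Step 1: the triangles over the old edges.} Let $a'\in\mathcal L$ have real part in the middle half of the interval $[\re z_k',\re z_{k+1}']$. Then $1\leq q_k'(a')\leq4$. Let $a$ be the point on the vertical line through $(z_k+z_{k+1})/2$, higher than $z_k$, such that $q_k(a)=m\,q_k'(a')$. Its distance from $z_k$ is comparable to $\sqrt m$. So (R2) gives $0.9<q_k(a)/q_{k+1}(a)<1.1$ for large $m$.

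By (R2) and (R4), the ratio $q_k'(a')/q_{k+1}'(a')$ is less than $0.8$ at the left end of the range of $a'$, and greater than $1.25$ at the right end. By the intermediate value theorem, we can choose $a_k',a_k$ such that
\begin{equation}\label{apex}
q_k(a_k)=m\,q_k'(a_k'),\qquad q_{k+1}(a_k)=m\,q_{k+1}'(a_k').
\end{equation}
Let $A_k$ and $A_k'$ be the balls of radius $1/(4q_k(a_k))$ about $a_k$ in $D_k^*$ and about $a_k'$ in $(D_k')^*$. By (R1), (\ref{apex}) and Lemma \ref{link lemma}(3), the triples $(D_k,D_{k+1},A_k)$ and $(D_k',D_{k+1}',A_k')$ are M\"obius equivalent.

\emph{Step 2: the even vertices of a fan.} The segment $a_{k-1}'a_k'$ has length between $0.4$ and $1.6$. Divide it into $n\leq m$ equal parts of length $\frac2m(1+O(m^{-1}))$, by points
\[
w_0'=a_{k-1}',\ w_2',\ \dots,\ w_{2n}'=a_k'.
\]
In the first packing, we place $w_j$ on the vertical line $\re(w-z_k)=x_j$, where
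\[
x_j=-2^{-j-1}\xi_{k-1}\quad(j<n),\qquad x_n=0,\qquad x_j=2^{j-2n-1}\xi_k\quad(j>n).
\]
For even $j$, let $w_j$ be the point on this line, higher than $z_k$, with
\begin{equation}\label{profile}
q_k(w_j)=m\,q_k'(w_j').
\end{equation}
By (\ref{apex}), $w_0=a_{k-1}$ and $w_{2n}=a_k$. The heights of these points above $z_k$ are comparable to $\sqrt m$. From one even index to the next, the right side of (\ref{profile}) changes by $O(1)$. Together with (R3), this gives $|w_{2i}-w_{2i-2}|=O(m^{-1/2})$.

Now replace $w_0$ by the center of $A_{k-1}$ in $D_k^*$, and $w_0'$ by the center of $A_{k-1}'$ in $(D_k')^*$. Apply Lemma \ref{link lemma}(4) to the disks with indices $k-1$ and $k$. It shows that $w_0$ moves by $O(m^{-1/2})$, that $w_0'$ moves by $O(m^{-2})$, and that
\[
\re(w_0-z_k)=x_0(1+O(m^{-1})).
\]
So the estimates for consecutive even vertices remain valid.

\emph{Step 3: the odd vertices.} By Lemma \ref{link lemma}(1) and (\ref{profile}),
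\[
d_k'(w_{2i-2}',w_{2i}')=\frac{2}{q_k(w_{2i})}\,\big(1+O(m^{-1})\big).
\]
Let $p$ lie on the vertical line $\re(w-z_k)=x_{2i-1}$, at height $h\in[\frac12,2]$ above $w_{2i}$. By Lemma \ref{link lemma}(1), both $d_k(w_{2i-2},p)$ and $d_k(p,w_{2i})$ are of the form
\[
\frac{h}{q_k(w_{2i})}\,\big(1+O(m^{-1/2})\big).
\]
Hence some $h=1+O(m^{-1/2})$ gives a point $p=w_{2i-1}$ with
\[
d_k(w_{2i-2},w_{2i-1})+d_k(w_{2i-1},w_{2i})=d_k'(w_{2i-2}',w_{2i}').
\]
Let $w_{2i-1}'$ be the point on the $d_k'$-geodesic from $w_{2i-2}'$ to $w_{2i}'$ that divides it into these two lengths. This geodesic has Euclidean curvature $O(1)$. So $w_{2i-1}'$ is within $O(m^{-3/2})$ of the Euclidean midpoint of $w_{2i-2}'$ and $w_{2i}'$.

\emph{Step 4: the disks.} For $0<j<2n$, take the balls about $w_j$ in $D_k^*$ and about $w_j'$ in $(D_k')^*$, both of radius $1/(4m\,q_k'(w_j'))$. For $j=0$ and $j=2n$, use the disks of Step 1. Corresponding balls have equal radii in the link metrics, and corresponding consecutive centers are at equal distances. By Lemma \ref{link lemma}(2), all new inversive distances agree in the two packings.

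Let $c_j,c_j'$ be the Euclidean centers of these balls. By Lemma \ref{link lemma}(4), the Euclidean radii in the first packing are $\frac14(1+O(m^{-1/2}))$, and
\[
\re(c_j-z_k)=x_j(1+O(m^{-1})),\qquad
\frac{\im(c_{j+1}-z_k)}{\im(c_j-z_k)}=1+O(m^{-1/2}).
\]
Consecutive nonzero $x_j$ differ by a factor of $2$. So both $\re c_j$ and $\re(c_j-z_k)/\im(c_j-z_k)$ are strictly increasing in $j$. In the second packing, the Euclidean radii are $\frac1{4m}(1+O(m^{-1}))$, the centers are within $O(m^{-3/2})$ of $\mathcal L$, and
\[
c_{j+1}'-c_j'=\tfrac1m\big(1+O(m^{-1/2})\big).
\]
The same two monotonicity properties follow.

In either packing, the triangles of the fan therefore have disjoint interiors. They fill the region between the graphs $c_0z_kc_{2n}$ and $c_0c_1\cdots c_{2n}$. The triangles of Step 1 fill the region between the old row and the graphs $c_0z_kc_{2n}$. This proves (1).

The estimates above give (2) and (3) for large $m$, since none of the implied constants depends on the regular pair. The inversive distances in (4) can be read off from the second packing. There the new edges have length $O(1)$ if they meet the old row and length $O(m^{-1})$ otherwise, and the new radii are comparable to $1/m$.
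\end{proof}

\begin{proof}[Proof of Theorem \ref{main bounded}]
Fix $m$ as in Lemma \ref{bounded step}. Start with disks of radius $\frac14$ and centers
\[
z_k=\frac km+\frac i2(-1)^k\sqrt{1-m^{-2}},\qquad z_k'=k.
\]
Consecutive centers are at distance $1$ in both rows, so this is a regular pair at level $0$. Apply Lemma \ref{bounded step} repeatedly, rescaling the second row each time and undoing the rescaling afterwards. Do the same below the initial rows, using the mirror image of the construction. We obtain a triangulation $\T$ of the plane and two packings $P,P'$ with the same weights. By (4), the degrees and the weights are bounded.

By (3), the rows of $P$ tend uniformly to $\pm i\infty$, so the carrier of $P$ is $\E^2$. Its radii satisfy (R2).

The $N$-th upper row of $P'$ lies within $0.01\,m^{-N}$ of the line at height $\sum_{j<N}m^{-j}$, and the lower rows behave symmetrically. So the carrier of $P'$ is the strip $|\im w|<m/(m-1)$. The radii in the $N$-th row are at most $0.26\,m^{-N}$. Its centers are at least $0.99\,m^{-N}$ apart, and they are at least $0.98\,m^{-N}$ from the centers of all later rows. Hence $P'$ is separated, and in particular $I>1$. After rescaling, every triangle of $P'$ has diameter $O(1)$ and area at least a constant times $1/m$. So its angles are bounded away from zero.
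\end{proof}

\section{Vertex scaling}\label{section scaling}

Two straight-line triangulations with the same combinatorics are related by \emph{vertex scaling} \cite{L1} if their edge lengths satisfy $l_{ij}'=e^{(u_i+u_j)/2}l_{ij}$ for some function $u$ on the vertices. The next result shows that the Delaunay hypothesis cannot be removed from the rigidity theorem of \cite{LLR}.

\begin{theorem}
\begin{description}
\item[(1)] There is a triangulation $\T$ of the plane, and a family of straight-line realizations of $\T$ that are all related by vertex scaling, such that every star-shaped domain in $\E^2$ is triangulated by $2^{\aleph_0}$ pairwise non-similar members of the family.
\item[(2)] Every ray preserving homeomorphism between star-shaped domains in $\E^2$ is a locally uniform limit of piecewise linear maps between triangulations of the two domains that are related by vertex scaling and whose mesh tends to zero on compact sets.
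\end{description}
\end{theorem}

\begin{proof}
Replace a disk by a point $z$ carrying a number $\rho>0$, and replace the inversive distance by
\[
I=\frac{|z_1-z_2|^2}{2\rho_1\rho_2}.
\]
Two realizations with the same weights $I$ are then related by vertex scaling, with $e^{u}=\rho'/\rho$.

Set $q(w)=|w-z|^2/(2\rho)$. The link metric $|dw|/q(w)$ on $\widehat{\C}\setminus\{z\}$ is now flat, with distance
\[
d(w,\tilde w)=\frac{|w-\tilde w|}{\sqrt{q(w)q(\tilde w)}}.
\]
The proof of Lemma \ref{fan lemma} applies to it without change.

In place of the ball of radius $s$ about $w$, use the point $w$ carrying the number $s\,q(w)$. The weight between $z$ and $w$ is then $1/s$. The weight between two such points is $d(w,\tilde w)^2/(2s\tilde s)$. This replaces Lemma \ref{link lemma}(2).

In Lemma \ref{layer lemma}, the point $a_k$ has $s=\eta$ with respect to $z_k$. With respect to $z_{k+1}$ it has $s=\eta\,q_k(a_k)/q_{k+1}(a_k)$, which is independent of $t$ by (S3). So the new weights are independent of $t$, and no point has to be moved. Formula (\ref{limit ratio}) now holds exactly. The rest of Sections \ref{section layers} and \ref{section nonrigidity} is unchanged.
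\end{proof}

\end{document}
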